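# Exact Self-Screening of the Dipolar Interaction in Spin Ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin ice materials show the zero point entropy of a nearest neighbour model, although their leading interaction is dipolar. The accepted explanation is that this interaction differs by a remainder of order $r^{-5}$ from one that gives every ice state the same energy. This article determines the true strength of the screening. On ice states, the Ewald-summed dipolar interaction equals, up to a constant, an explicit pair interaction decaying as $r^{-7}$. It follows that all ice states lie within $0.15D_{\rm nn}$ per spin of one another, where $D_{\rm nn}$ is the nearest neighbour dipolar energy. The exponent is optimal: additional couplings of range $R$, involving any number of spins, can reduce the splitting to order $R^{-4}$ and no further. We also characterise all summable pair interactions that preserve the ice degeneracy, and show that the decay of the RKKY interaction is not screened.

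---

Frustration can leave a system with exponentially many states of equal energy, but this degeneracy is usually fragile. Any interaction omitted from the model may select among the states. Water ice, whose zero point entropy was explained by Pauling (1), is the classic case in which the selection is too weak to be readily seen. The pyrochlore magnets Ho$_2$Ti$_2$O$_7$ and Dy$_2$Ti$_2$O$_7$ provide a magnetic counterpart, in which two moments point into each tetrahedron and two point out (2, 3).

These magnets are dominated by long range dipolar forces (4). Nevertheless, Ewald-summed simulations recover Pauling's entropy (5), and find order only near $0.077D_{\rm nn}$ (6). Reviewing this work, Bramwell and Gingras asked why the dipolar interaction screens itself so well, and whether the RKKY interaction of a metal might do the same (7).

The standard answer is the "projective equivalence" of Isakov, Moessner and Sondhi (8). They constructed a model interaction under which the ice states are exactly degenerate, and which differs from the physical one by $O(r^{-5})$. Castelnovo, Moessner and Sondhi obtained the same accuracy by replacing each dipole with a dumbbell of two charges (9), following an idea of Nagle (10). Möller and Moessner extended the dumbbell picture to a multipole expansion for planar arrays (11). McClarty *et al.* found exponential screening within the special ice states built from polarised chains (12). This leaves three questions:

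- How fast does the interaction that distinguishes general ice states really decay, and how large a splitting can it produce?
- Is projective equivalence the only way for a pair interaction to preserve the degeneracy?
- Do other long range interactions screen themselves?

We answer these in turn. Our starting point is the dumbbell construction of (9). The new observation is that the $r^{-5}$ remainder itself cancels on every ice state.

## I. The Screened Interaction

Lengths are measured in quarters of the cubic cell edge. The centres of the tetrahedra form a diamond lattice. Its A sites have even coordinates with sum divisible by 4, and each is joined to four B sites by

$$\mathbf d_0=(1,1,1),\quad \mathbf d_1=(1,-1,-1),\quad \mathbf d_2=(-1,1,-1),\quad \mathbf d_3=(-1,-1,1).$$

A bond $e$ has vector $\mathbf d_e$ and carries a moment $\sigma_e\mathbf d_e$, with $\sigma_e=\pm1$, at its midpoint $\mathbf m_e$. Setting $\mu_0/4\pi=1$, the dipolar coupling is

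$$J(e,f)=\frac{\mathbf d_e\cdot\mathbf d_f-3(\mathbf d_e\cdot\hat{\mathbf r})(\mathbf d_f\cdot\hat{\mathbf r})}{r^3},\qquad \mathbf r=\mathbf m_f-\mathbf m_e. \tag{1}$$

In these units $D_{\rm nn}=5/(2\sqrt2)$ and the density of spins is $1/4$.

In an *ice state*, the four spins at every site sum to zero. Their six pair products then sum to $-2$, so nearest neighbour exchange contributes a constant and may be dropped.

We consider periodic ice states of arbitrary period, and quote energies per spin. The dipolar energy is the Ewald sum with conducting boundary conditions (13). It is obtained by replacing the Coulomb kernel $1/r$ with ${\rm erfc}(\eta r)/r$ and letting $\eta\to0$, since the reciprocal space and self terms of Ewald's formula vanish in that limit.

We describe a source by its energy in a potential $\phi$. The point dipole, the dumbbell and their difference are

$$p_e(\phi)=\mathbf d_e\cdot\nabla\phi(\mathbf m_e),\qquad b_e(\phi)=\phi(\mathbf m_e+\tfrac12\mathbf d_e)-\phi(\mathbf m_e-\tfrac12\mathbf d_e),\qquad \delta_e=p_e-b_e .$$

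Write $\langle\cdot,\cdot\rangle$ for the Coulomb interaction of two sources, so that $J(e,f)=\langle p_e,p_f\rangle$. For bonds with no common site, that is for $r^2\ge6$, define

$$W(e,f)=\langle\delta_e,\delta_f\rangle=J(e,f)-\langle p_e,b_f\rangle-\langle b_e,p_f\rangle+\langle b_e,b_f\rangle . \tag{2}$$

Set $W=0$ for all other pairs.

**Theorem 1.** *The dipolar energy of a periodic ice state equals its energy under the pair coupling $W$, plus a constant independent of the state. Moreover,*

$$|W(e,f)|\le \frac{135}{4}\,(r-\sqrt3)^{-7}. \tag{3}$$

*Proof.* Taylor's formula with integral remainder gives

$$\delta_e(\phi)=-\frac1{24}\,\mathbb E\big[(\mathbf d_e\cdot\nabla)^3\phi(\mathbf m_e+s\mathbf d_e)\big], \tag{4}$$

where $s$ has probability density $12(\frac12-|s|)^2$ on $[-\frac12,\frac12]$.

The sixth derivative of $1/r$ along a unit vector is $720P_6(\cos\theta)/r^7$, with $P_6$ the Legendre polynomial, so its modulus is at most $720/r^7$. A symmetric multilinear form on Euclidean space attains its norm on equal arguments (14). The same bound therefore holds for six different unit vectors. Since $|\mathbf d_e|^2=3$ and $27\cdot720/24^2=135/4$,

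$$|W(e,f)|\le\frac{135}4\,\mathbb E\,|\mathbf r+s'\mathbf d_f-s\mathbf d_e|^{-7}, \tag{5}$$

with $s$ and $s'$ independent. This implies Eq. 3.

For the identity, use the kernel $\chi(r)\,{\rm erfc}(\eta r)/r$, where $\chi$ is smooth, vanishes for $r<1/4$ and equals 1 for $r>1/2$. The cutoff does not affect the interaction of distinct point dipoles, and it makes their self terms zero. All sums now converge absolutely.

The ice rule says that $\sum_f\sigma_fb_f=0$, because the charges cancel at each site. The energy of one period is therefore

$$\frac12\sum_{e\in\rm cell}\sum_f\sigma_e\sigma_f\langle p_e,p_f\rangle=\frac12\sum_{e\in\rm cell}\sum_f\sigma_e\sigma_f\langle p_e,\delta_f\rangle=\frac12\sum_{e\in\rm cell}\sum_f\sigma_e\sigma_f\langle \delta_e,\delta_f\rangle .$$

For the second equality, periodicity lets us restrict $f$ to the cell instead of $e$, and the ice rule is then used again.

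The terms with $e=f$ are constant. Pairs that share a site have equal couplings by symmetry, so they too give a constant. Both constants have finite limits as $\eta\to0$. All other pairs of bonds are at least $\sqrt6-\sqrt3>1/2$ apart, and do not feel $\chi$. Finally, the sixth derivatives of ${\rm erfc}(\eta r)/r$ are $O(r^{-7})$ uniformly in $\eta$. By Eq. 4 and dominated convergence, we may let $\eta\to0$. ∎

The error of the dumbbell model is $\langle b_e,\delta_f\rangle+\langle\delta_e,b_f\rangle+\langle\delta_e,\delta_f\rangle$. The first two terms are the known $r^{-5}$ remainder. They couple the spins to the net charges of the tetrahedra, and so act only when the ice rule is broken. What distinguishes ice states is the last term, an interaction between octupoles.

## II. Width of the Ice Band

We call the supremum minus the infimum of the energy per spin, over periodic ice states, the *width* of a Hamiltonian.

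**Theorem 2.** *The width of the dipolar interaction is less than $0.15D_{\rm nn}$.*

For Dy$_2$Ti$_2$O$_7$, where $D_{\rm nn}=2.35$ K, this is about 0.35 K.

*Proof.* Equation 2 is a sum of elementary terms, since the potential of $p_e$ at $\mathbf x$ is $\mathbf d_e\cdot(\mathbf x-\mathbf m_e)/|\mathbf x-\mathbf m_e|^3$. For second neighbours, for example,

$$W=-\frac3{6^{3/2}}-\frac{24}{35^{3/2}}+\frac{40}{19^{3/2}}+\frac1{\sqrt2}-\frac1{\sqrt{11}}-\frac1{\sqrt3}=-0.008805.$$

The table lists every symmetry class with $6\le r^2\le16$, taking $\mathbf d_e=\mathbf d_0$.

| Class | $\mathbf r$ | $\mathbf d_f$ | Number | $J/D_{\rm nn}$ | $W/D_{\rm nn}$ |
|---|---|---|---|---|---|
| 2 | $(2,-1,1)$ | $\mathbf d_1$ | 12 | $-0.11547$ | $-0.00498$ |
| 3a | $(0,2,2)$ | $\mathbf d_0$ | 6 | $-0.07500$ | $0.00516$ |
| 3b | $(2,-2,0)$ | $\mathbf d_0$ | 6 | $0.07500$ | $0.00275$ |
| 4 | $(0,3,-1)$ | $\mathbf d_1$ | 12 | $0.00358$ | $0.00044$ |
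| 5 | $(2,3,1)$ | $\mathbf d_1$ | 24 | $0.01697$ | $-0.00042$ |
| 6 | $(4,0,0)$ | $\mathbf d_0$ | 6 | $0$ | $-0.00029$ |

Classes 2 and 3a are related by the ice rule, as is known (12). Each such pair is joined by a unique bond $g$. Of the nine pairs joined by $g$, three are in class 3a and six in class 2.

At each end of $g$, the other three spins are $\sigma_g,-\sigma_g,-\sigma_g$ in some order. Hence the nine products sum to 1, and the three in class 3a sum to $3$ or $-1$. These two classes contribute at most $4(W_{3a}-W_2)$ to the width.

Any other set of couplings contributes at most $\sum_f|W(e,f)|$. The table thus accounts for less than $0.075D_{\rm nn}$:

$$4(0.01014)+6(0.00275)+12(0.00044)+24(0.00042)+6(0.00029)<0.075 .$$

It remains to bound the pairs with $r^2\ge18$. In Eq. 5, bound the distance from below by its component along $\hat{\mathbf r}$, and expand in $s$ and $s'$. Odd moments vanish. Even moments are largest when both bonds have projection $\sqrt3$ on $\hat{\mathbf r}$.

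Put $x=\sqrt3/r\le6^{-1/2}$ and $\tau=s+s'$. Then $|\tau|\le1$, $\mathbb E\tau^2=1/20$ and $\mathbb E\tau^4=41/5600$. The expectation in Eq. 5 is at most $r^{-7}$ times

$$\mathbb E(1+x\tau)^{-7}\le1+\frac{28x^2}{20}+\frac{41}{5600}\left[\frac{(1-x)^{-7}+(1+x)^{-7}}2-1-28x^2\right]<1.34 .$$

The separations from a given spin comprise all integer vectors with $r^2\equiv0 \pmod 8$, and half of each shell with $r^2\equiv2\pmod 4$. At unit nearest neighbour distance, the sums of $r^{-7}$ over the face centred and simple cubic lattices are $A_{\rm fcc}=13.359$ and $A_{\rm sc}=7.467$ (15). Therefore

$$\sum_{f\ne e}r^{-7}=\tfrac12\big(2^{-7/2}A_{\rm fcc}-2^{-7}A_{\rm sc}\big)+8^{-7/2}A_{\rm fcc}<0.57049 .$$

The six nearest neighbours and the tabulated shells contribute more than $0.56779$, leaving less than $0.0027$. The distant pairs therefore add at most $\frac{135}4(1.34)(0.0027)<0.07D_{\rm nn}$ to the width. ∎

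## III. The Limit of Self-Screening

One might hope that a better subtraction would give a still faster decay, perhaps the exponential decay found for chain states (12). We now rule this out.

A *correction of range $R$* is any translation invariant Hamiltonian in which each term depends only on spins within distance $R$ of one another. The terms may have any strength and contain any number of spins. Let $\Delta(R)$ be the infimum, over such corrections, of the width of the corrected dipolar Hamiltonian. Summing an $r^{-5}$ remainder gives $\Delta(R)=O(R^{-2})$. The true order is as follows.

**Theorem 3.** *There are constants $c,C>0$ such that*

$$cR^{-4}\le\Delta(R)\le CR^{-4}\qquad(R\ge1).$$

*In particular, no translation invariant pair coupling that is $o(r^{-7})$ reproduces the dipolar energies of the ice states up to a constant.*

We first fix some terms. A *flow* is a finitely supported function on bonds that sums to zero at each site. A *loop* is a closed path with no repeated bond. We regard it as a flow equal to $\pm1$ on its bonds, according to the direction of traversal. For a pair coupling $K$, write $K(F,F')=\sum_{e,f}K(e,f)F(e)F'(f)$.

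Any periodic family of bond-disjoint loops can be *completed* to an ice state. Indeed, the remaining bonds meet each site an even number of times. On the periodic cell they split into closed paths, which may be oriented. Each of the original loops can then be reversed independently without breaking the ice rule.

*Proof of Theorem 3.* For the upper bound, choose the correction that cancels $W$ for $r\le R$. The remaining width is at most $\sum_{r>R}|W|=O(R^{-4})$, by Eq. 3. The same argument applied to an $o(r^{-7})$ coupling would give $\Delta(R)=o(R^{-4})$. The last assertion therefore follows from the lower bound, which we prove in three steps.

*Step 1: two small loops.* The B sites in the plane $z=1$ form a square lattice generated by $\mathbf u=(2,2,0)$ and $\mathbf v=(2,-2,0)$. An edge along $\mathbf u$ is the two-bond path with steps $(1,1,-1)$ and $(1,1,1)$. An edge along $\mathbf v$ is the path with steps $(1,-1,1)$ and $(1,-1,-1)$. An elementary square is thus an eight-bond loop $O$.

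Put $\alpha=\partial_x+\partial_y$, $\beta=\partial_x-\partial_y$ and $\gamma=\partial_z$. By Eq. 4, to leading order in derivatives, the sources $\delta_e$ on an edge along $\mathbf u$ add up to

$$U=-\tfrac1{24}\big[(\alpha-\gamma)^3+(\alpha+\gamma)^3\big]=-\tfrac1{12}(\alpha^3+3\alpha\gamma^2).$$

An edge along $\mathbf v$ similarly gives $V=-\frac1{12}(\beta^3+3\beta\gamma^2)$. Opposite sides of $O$ are translates traversed in opposite senses. Up to fifth derivatives, the whole loop is therefore the source

$$-2\beta U+2\alpha V=\tfrac16\alpha\beta(\alpha^2-\beta^2)=\tfrac23P,\qquad P=\partial_x\partial_y(\partial_x^2-\partial_y^2).$$

For a lattice translation $\mathbf r$, it follows that

$$W(O,O+\mathbf r)=\tfrac49P^2\,\frac1r+O(r^{-10}). \tag{6}$$

For $z>0$ we have $1/r=\int d^2k\,e^{i(k_xx+k_yy)-kz}/(2\pi k)$. The symbol of $P^2$ has angular average $k^8/32$, so on the $z$ axis $P^2(1/r)=8!/(32z^9)$. By continuity and homogeneity,

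$$W(O,O+\mathbf r)\ge c_1r^{-9}$$

for all large $\mathbf r$ in some cone about that axis, with $c_1>0$.

*Step 2: two large blocks.* In the square lattice above, draw concentric squares of sides $2,4,\dots,2n$, all oriented like $O$. Repeat them in the $n$ planes $z=1,5,\dots,4n-3$, and let $F$ be the sum of these disjoint loops.

The block $F$ has diameter less than $9n$. Each square is the sum of the elementary squares that it encloses. Hence $F$ is a sum of at least $n^4$ translates of $O$, counted with multiplicity and all with positive sign.

Let $F'=F+(0,0,4Mn)$, where $M\ge3$ is a fixed integer so large that all separations between the two blocks lie in the cone. For large $n$,

$$W(F,F')\ge c_2\,n^8n^{-9}=c_2/n . \tag{7}$$

*Step 3: two ensembles.* Take $n=\lceil R\rceil$. Repeat the pair $F,F'$ in cubic cells of side $8Mn$, each containing $128M^3n^3$ spins, and complete the loops to an ice state. Distinct blocks are more than $R$ apart.

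In each cell, multiply $F$ by a uniformly random sign $s$. Take these signs independent within a box of $L^3$ cells, and repeat the box periodically. In the first ensemble, multiply $F'$ by the sign $s$ of its own cell. In the second, multiply it by $-s$.

Each term of the correction meets at most one block. It therefore has the same mean in both ensembles. So does every term of $W$, except those joining a block $F$ to its partner $F'$ or to a periodic image of that partner. The images contribute nothing as $L\to\infty$, because $W$ is summable. By Theorem 1 and Eq. 7, the difference between the two mean energies tends to

$$\frac{2W(F,F')}{128M^3n^3}\ge c_3n^{-4}.$$

The width is at least this difference, whatever the correction. This proves the bound for large $R$. Smaller $R$ are covered because $\Delta$ is non-increasing. ∎

## IV. Other Interactions

We turn to the second question. For a function on bonds, let $\hat F_i(\mathbf q)$ be the Fourier transform of its values on the bonds of direction $\mathbf d_i$, indexed by their A sites. With $\zeta_i=e^{-i\mathbf q\cdot\mathbf d_i}$, the ice rule reads

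$$\sum_i\hat F_i=0,\qquad\sum_i\zeta_i\hat F_i=0. \tag{8}$$

For $\mathbf q$ outside the reciprocal lattice, the solutions form a plane. These are the two flat bands of the nearest neighbour model. Let $\Pi(\mathbf q)$ be the orthogonal projector onto them.

An interaction that is constant on these bands preserves the ice degeneracy (8). The converse is not automatic, because the ice states are only a discrete subset of the bands, and might satisfy further quadratic identities. The next result shows that $\sigma_e^2=1$ is the only one.

**Theorem 4.** *Let $K$ be a symmetric, translation invariant pair coupling with $\sum_f|K(e,f)|<\infty$, and let $\hat K$ be its $4\times4$ Fourier matrix. All periodic ice states have the same energy if and only if there is a constant diagonal matrix $\Lambda$ such that*

$$\Pi(\mathbf q)\big[\hat K(\mathbf q)-\Lambda\big]\Pi(\mathbf q)=0 \tag{9}$$

*for all $\mathbf q$ outside the reciprocal lattice. If $K$ has the full lattice symmetry, $\Lambda$ may be taken proportional to the identity.*

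By Theorem 1, this also covers the dipolar interaction with any summable exchange added. A related problem, for vertex-disjoint cycles in finite graphs, is studied in (16).

*Proof.* Assume Eq. 9. It extends by continuity to the uniform mode. Indeed, a real vector with $\sum_i\hat F_i=0$ is a limit of solutions of Eq. 8 as $\mathbf q\to0$ perpendicular to $\sum_i\hat F_i\mathbf d_i$. We may therefore replace $\hat K$ by $\Lambda$ in the energy of any periodic ice state. The result is constant because $\sigma_e^2=1$.

Now assume that all periodic ice states have the same energy.

*Step 1: disjoint flows.* Repeat two bond-disjoint loops $F,F'$ with a large period, and complete them to an ice state. Reversing either family of loops gives four states. Their energies per period satisfy

$$0=E_{++}-E_{+-}-E_{-+}+E_{--}=4\sum_{\mathbf t}K(F,F'+\mathbf t),$$

where $\mathbf t$ runs over the periods. Letting the period grow gives $K(F,F')=0$. Every flow is a linear combination of loops within its support. Hence $K(F,F')=0$ for any two flows with disjoint supports.

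*Step 2: hexagons and cages.* Label the site $\sum_ia_i\mathbf d_i$ by $a\in\mathbb Z^4$, with coordinate sum 0 for A sites and 1 for B sites. Let $\epsilon_0,\dots,\epsilon_3$ be the unit vectors.

For $x\in\mathbb Z^4$ with coordinate sum $-1$, let $\omega_{ij}=-\omega_{ji}$ be the path $x+\epsilon_i\to x+\epsilon_i+\epsilon_j\to x+\epsilon_j$. If $\{i,j,k,l\}=\{0,1,2,3\}$, then $\omega_{ij}+\omega_{jk}+\omega_{ki}$ is a hexagonal loop. Up to orientation, it is determined by its two labels $x$ and $y=x-\epsilon_l$.

Call the four hexagons with a common $x$, or with a common $y$, a *cage*. With suitable orientations the hexagons of a cage sum to zero. For a common $x$ this follows from the antisymmetry of $\omega$. The inversion $a\to\epsilon_0-a$ then gives it for a common $y$.

Consider the bond $e$ from $a$ to $a+\epsilon_0$; the other directions are alike. It lies in six hexagons $h_{ij}$, with $i\ne j$ in $\{1,2,3\}$, which we orient along $e$. The sites of $h_{ij}$, in order, are

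$$a,\quad a+\epsilon_0,\quad a+\epsilon_0-\epsilon_j,\quad a+\epsilon_0+\epsilon_i-\epsilon_j,\quad a+\epsilon_i-\epsilon_j,\quad a+\epsilon_i .$$

Its label $x$ is determined by $j$, and its label $y$ by $i$. If $i\ne i'$ and $j\ne j'$, then $h_{ij}$ and $h_{i'j'}$ share only the bond $e$, and we call them *partners*. Otherwise they share a cage. Consequently, two hexagons with no common cage share at most one bond.

*Step 3: the diagonal.* If $h$ and $h'$ are both partners of $g$, then $h-h'$ is disjoint from $g$. Step 1 gives $K(h,g)=K(h',g)$. The partner relation connects all six hexagons, through the chain

$$h_{31},\ h_{23},\ h_{12},\ h_{21},\ h_{32},\ h_{13}.$$

Thus $K$ has a single value $\lambda_e$ on all pairs of partners. This value inherits the symmetries of $K$. Define

$$X(F,F')=K(F,F')-\sum_e\lambda_eF(e)F'(e).$$

Then $X(h,g)=0$ whenever $h$ and $g$ have no common cage.

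If distinct hexagons $h$ and $g$ share a cage, they agree in exactly one label. Write $h$ as a signed sum of the other three hexagons in its second cage. Each of these differs from $g$ in both labels, so again $X(h,g)=0$. Finally, expanding one argument over a cage gives $X(h,h)=0$. So $X$ vanishes on every pair of hexagons.

*Step 4: Fourier space.* Up to a phase, the transform of a hexagon has components $\zeta_k-\zeta_j$, $\zeta_i-\zeta_k$ and $\zeta_j-\zeta_i$ in positions $i,j,k$, and zero in position $l$. Outside the reciprocal lattice two of the $\zeta$ differ, say $\zeta_0\neq\zeta_1$. The hexagons with indices $012$ and $013$ are then independent, and span the plane of Eq. 8. Transforming $X(h,g+\mathbf r)=0$ over all lattice translations $\mathbf r$ gives Eq. 9, with $\Lambda$ formed from the four values of $\lambda_e$. ∎

The third question concerns couplings that are not summable. Reversing two disjoint loops in an ice state gives the mixed energy difference $4K(F,F')$. This is a finite sum, and does not depend on how the tail of $K$ is treated. Two couplings that give the same energy differences between ice states must therefore agree on disjoint loops.

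**Theorem 5.** *Let $K$ be either*

(a) $\;K=\big[g_1\,\mathbf d_e\cdot\mathbf d_f-g_2(\mathbf d_e\cdot\hat{\mathbf r})(\mathbf d_f\cdot\hat{\mathbf r})\big]/r^3$, *with* $g_2\ne3g_1$, *or*

(b) *the RKKY coupling* $\;K=\mathbf d_e\cdot\mathbf d_f\cos(2k_Fr)/r^3+O(r^{-4})$, *with any* $k_F>0$.

*Then no pair coupling that is $o(r^{-3})$ agrees with $K$ on all pairs of disjoint loops.*

*Proof.* (a) Write $K=\frac13g_2J+(g_1-\frac13g_2)K_0$, where $K_0=\mathbf d_e\cdot\mathbf d_f/r^3$. The dumbbells on a loop cancel, so $J(O,O+\mathbf r)=O(r^{-9})$ by Eq. 6.

The loop $O$ has a vector area $\mathbf S$ of magnitude 8, directed along $z$ by symmetry. Summing over its steps $\mathbf t$, with midpoints $\mathbf m$, gives $\sum\mathbf t\,\phi(\mathbf m)=\mathbf S\times\nabla\phi$ up to second derivatives. Hence

$$K_0(O,O+\mathbf r)=-64(\partial_x^2+\partial_y^2)\,r^{-3}+O(r^{-6}).$$

The leading term is $384/z^5$ on the $z$ axis, and keeps its sign in a cone.

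Take two squares of side $2n$, separated by $(0,0,4Mn)$ with $M$ large and fixed. Summing over the elementary squares that they enclose gives $|K(F,F')|\ge c/n$. Each loop has $16n$ bonds, so an $o(r^{-3})$ coupling would give $o(1/n)$.

(b) Take a hexagon $h$, and measure positions from its centre. Opposite bonds have steps $\pm\mathbf t_j$ and midpoints $\pm\mathbf m_j$, for $j=1,2,3$. Expanding the distances between bonds gives

$$K(h,h+\mathbf r)=4\Big|\sum_{j=1}^3\mathbf t_j\sin(2k_F\hat{\mathbf r}\cdot\mathbf m_j)\Big|^2\,\frac{\cos2k_Fr}{r^3}+O(r^{-4}).$$

The three $\mathbf t_j$ are linearly independent. The prefactor is therefore positive whenever $\sin(2k_F\hat{\mathbf r}\cdot\mathbf m_1)\ne0$, which holds on an open set of directions.

Choose a lattice vector $\mathbf a$ in that set, and a nonzero lattice vector $\mathbf a'$ perpendicular to it. Consider $\mathbf r=N\mathbf a+j\mathbf a'$ for $0\le j\le N^{2/3}$. As $N\to\infty$, the directions tend to that of $\mathbf a$, while the lengths cover a growing interval in steps that tend to zero. Some of these vectors therefore have $\cos2k_Fr>1/2$.

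Thus $K(h,h+\mathbf r)\ge c\,r^{-3}$ along an unbounded sequence. This sum has only 36 terms, so an $o(r^{-3})$ coupling cannot reproduce it. ∎

## V. Open Issues and Directions for Further Work

The results above concern energies. They do not establish the ordered ground state or the first order transition found numerically (6), nor the form of the correlations in the disordered ice state. The constant in Theorem 2 is also not optimal, since nearly half of it comes from a worst-case bound on distant pairs. The exact width remains to be found here, as does the limit of $R^4\Delta(R)$, if it exists.

The coupling $W$ may help with these problems. Truncating it at range $R$ changes the energy per spin of every ice state by $O(R^{-4})$. It therefore changes the ground state energy, and the free energy of the ice-rule model at any temperature, by no more than that. Theorem 3 shows that no other finite range model approximates all the ice energies to a better order.

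Theorem 5 also bears on the search for a metallic spin ice (7). It does not forbid one, because an RKKY tail may simply be weak. It shows that the ice rule cannot shorten the range of that tail, as it does for the dipolar interaction.

In conclusion, the ice rule converts the dipolar interaction from an $r^{-3}$ law to an $r^{-7}$ law, and no faster decay is possible. Among rotationally invariant $r^{-3}$ interactions, only the dipolar one has its decay improved at all.
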